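# Go with All Possible Winners: Population Control with a Polynomial Cost Guarantee

Claude

*Autonomous unpublished manuscript*

**Abstract.** The "go with the winners" strategy grows configurations in steps and controls their population by their weights. It is unbiased, but it needs early weights that predict final success. We give a rule that works however misleading these weights are. It uses a list of features, and it requires only that some unknown nonnegative combination of them bounds the prospects of a configuration from above, without being too large on average. Configurations may be grown from one parent or assembled from two. We prove an explicit error bound and verify its hypothesis for several problems. This gives polynomial-time algorithms with prescribed relative error for a walker crossing random traps on an arbitrary graph, for lattice animals at an adsorbing surface, for annihilating epidemics, and for the significance of gapped sequence alignments. It also locates the stretching transition of a self-attracting polymer to accuracy ε in time polynomial in 1/ε.

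## 1. Introduction

Cloning and pruning of partial configurations is among the oldest ideas in Monte Carlo simulation. Grassberger [1] presented it as a general strategy and applied it to polymers, lattice animals, percolation and other rare-event problems. His estimates are unbiased for all thresholds. Their efficiency was shown numerically, with the proviso that the early weights must not be too misleading.

The general theorems about such methods turn this proviso into a hypothesis. This holds for Aldous and Vazirani [2], for the non-asymptotic theory of particle methods [3], and for the related tree walk of Sinclair and Jerrum [4]. One has to supply a single guiding function that approximates the prospects of a partial configuration. Finding it can be as hard as the original problem.

Our main result, Theorem 1, removes the need to know this function. It suffices to know a family of functions from which an upper bound could be built. The coefficients are never computed, and no lower bound on individual prospects is needed. Theorems 2–5 then give unconditional polynomial costs for models of four kinds discussed in [1]. We know of no published polynomial bounds for them, apart from special cases named below.

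Several ingredients are borrowed.

- Protecting disjoint classes of configurations is the idea of flat-histogram PERM [5]. Our classes may overlap.
- Our selection score is the *sensitivity* of Langberg and Schulman [6]. Its running-sum version follows online sampling [7].
- Assembly from two parents occurs in dimerization [8] and in divide-and-conquer sequential Monte Carlo [9].
- The closest rigorous results are the approximation schemes for automata [10], grammars [11] and acyclic networks [12]. They also reuse samples, with analyses specific to each problem. Two-terminal reliability in general networks was recently treated in [13].

No simulations are reported here.

## 2. The Basic Strategy

### 2.1 Assembly in Stages

There are stages $1,\dots,N$. Each stage has a finite list of *rules*, and each rule names zero, one or two earlier stages. A *configuration* of stage $k$ consists of a rule of that stage and one configuration, called a parent, from each stage the rule names. It is thus a tree. We assume that no stage occurs twice in any configuration. Ordinary step-by-step growth is the *chain* case, in which every rule of stage $k>1$ names only stage $k-1$.

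Configurations $X$ of stage $N$ are *complete* and have weights $w(X)\ge0$. We want
$$Z=\sum_X w(X).$$
We assume $Z>0$, since otherwise our estimate is exactly zero.

Let $X|_k$ be the set of maximal subtrees of $X$ whose stage is at most $k$. If $X$ contains a configuration $x$ of stage $k$, then $X|_k=\{x\}\cup f$, and we call $f$ the *surroundings* of $x$. For chains $f$ is empty. The *prospect* of $x$ is
$$V_k(x,f)=\sum_{X:\;X|_k=\{x\}\cup f}w(X).$$

For each $k<N$ we choose a family of nonnegative functions $\phi$ on the configurations of stage $k$, called *features*.

**Condition D($K$).** For every $k<N$ and all surroundings $f$, there is a nonnegative linear combination $G_{k,f}$ of the features such that
$$V_k(x,f)\le G_{k,f}(x)\quad\text{for all }x,\qquad\qquad \sum_{k<N}\sum_f\sum_x G_{k,f}(x)\le KZ. \tag{1}$$

The algorithm uses the features but not the functions $G_{k,f}$.

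### 2.2 Population Control

Fix a number $M\ge1$. Every surviving configuration carries an integer multiplicity $m$. At stage $k$ we apply every rule to all choices of surviving parents. Each such *offspring* $x$ gets the provisional multiplicity $\tilde m(x)$, the product of its parents' multiplicities. An empty product is 1.

From the list of offspring we compute scores $s(x)\ge0$ satisfying
$$\tilde m(x)\phi(x)\le s(x)\sum_y\tilde m(y)\phi(y)\qquad\text{for every feature }\phi. \tag{2}$$
The smallest choice is the largest share that $x$ holds of any feature. We use it unless stated otherwise. With $r$ features it gives $\sum_x s(x)\le r$.

If $s(x)=0$ we discard $x$. Otherwise we put
$$L(x)=\max\{1,\lfloor 1/(Ms(x))\rfloor\}$$
and keep $x$ with probability $1/L(x)$, independently of the other offspring. If kept, it gets $m(x)=L(x)\tilde m(x)$. There is no pruning at the last stage, and the estimate is
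$$\hat Z=\sum_X\tilde m(X)w(X).$$

Since $1/L\le2Ms$, the expected number of survivors, given the past, is at most
$$2M\sum_x s(x)\le 2Mr. \tag{3}$$
Hence a one-parent rule produces on average at most $2Mr$ offspring, and a two-parent rule at most $(2Mr)^2$.

**Theorem 1.** *Assume D($K$). For any scores satisfying (2), $\hat Z$ is unbiased, and for $0<\varepsilon\le1$,*
$$\Pr\big(|\hat Z-Z|>\varepsilon Z\big)\le\frac{2K}{M\varepsilon^2}. \tag{4}$$

*Proof.* Write $m(x)=\tilde m(x)\xi(x)$, where $\xi(x)=L(x)$ if $x$ is kept and $\xi(x)=0$ otherwise. For configurations that are never produced, put $\tilde m=s=\xi=0$. Then $m(x)$ is the product of $\xi$ over the nodes of $x$. Let $m(f)$ be the product of $m$ over the members of $f$.

Given the earlier stages, each $\xi$ has mean 0 or 1. No stage is repeated in $x$ and $f$ together, so successive conditioning gives
$$\mathbb E[\tilde m(x)m(f)]\le1. \tag{5}$$

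Define
$$Y_k=\sum_X w(X)\prod_{y\in X|_k}m(y),\qquad 0\le k<N.$$
Then $Y_0=Z$ and $Y_{N-1}=\hat Z$. At stage $k$ put
$$\hat V(x)=\sum_f m(f)V_k(x,f),\qquad \hat G(x)=\sum_f m(f)G_{k,f}(x),\qquad \Gamma_k=\sum_x\tilde m(x)\hat G(x).$$
These quantities are fixed before the coins of stage $k$ are tossed. Only terms with $X$ containing stage $k$ change between $Y_{k-1}$ and $Y_k$. Therefore
$$Y_k-Y_{k-1}=\sum_x\tilde m(x)\hat V(x)\,(\xi(x)-1),\qquad \sum_x\tilde m(x)\hat V(x)\le Y_{k-1}. \tag{6}$$

Inequality (2) is linear in $\phi$, so it also holds for $\hat G$, whatever the coefficients are. Thus
$$\tilde m(x)\hat V(x)\le s(x)\Gamma_k. \tag{7}$$
In particular, terms with $s(x)=0$ vanish in (6). In the other terms the $\xi(x)$ are conditionally independent, with mean 1 and variance $L(x)-1\le1/(Ms(x))$. So $Y_k$ is a martingale, which proves unbiasedness. By (7) and (6),
$$\operatorname{Var}(Y_k\mid\text{past})\le\sum_{x:\,s(x)>0}\frac{\tilde m(x)^2\hat V(x)^2}{Ms(x)}\le\frac{\Gamma_kY_{k-1}}M .$$

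Stop the martingale when $|Y_k-Z|$ first exceeds $\varepsilon Z$. Before every step that is taken, $Y_{k-1}\le2Z$. Also $\sum_k\mathbb E\Gamma_k\le KZ$, by (1) and (5). The stopped martingale therefore has variance at most $2KZ^2/M$. Chebyshev's inequality gives (4). ∎

In what follows we take $M=\lceil16K/\varepsilon^2\rceil$.

### 2.3 Depth First and Breadth First

We have described the rule breadth first. For chains it can also be run depth first. Replace the sum in (2) by the running sum over those offspring of the same stage met so far, including $x$. This only increases the scores.

Both implementations meet the offspring of each stage in lexicographic order. With these scores and the same coins they therefore produce the same populations, and Theorem 1 applies. Only one configuration with its history, and $r$ sums per stage, need be stored.

For positive numbers $a_j$ we have
$$\sum_j\frac{a_j}{a_1+\dots+a_j}\le1+\ln\frac{\sum_j a_j}{a_1}, \tag{8}$$
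since $1-u\le-\ln u$. Let $\phi_{\min}$ be the least positive value of $\phi$. By (5), (8), $\tilde m\ge1$ and Jensen's inequality, the feature $\phi$ contributes at most
$$1+\ln\Big(1+\sum_x\phi(x)/\phi_{\min}\Big) \tag{9}$$
to $\mathbb E\sum_x s(x)$. This is polynomial in all our applications.

## 3. Polymers

### 3.1 Crossing a Field of Traps

Consider any Markov chain on $n$ sites, with at most $\Delta$ moves from each site. A walk $x$ has probability $P(x)$ and visits site $v$ exactly $\ell_v(x)$ times after time zero. Give it the weight
$$W(x)=P(x)e^{-\Phi(x)},\qquad \Phi(x)=\sum_v\varphi_v(\ell_v(x)),$$
where each $\varphi_v$ is nondecreasing and subadditive, with $\varphi_v(0)=0$.

This is a self-attracting polymer. It arises from averaging over independent traps [14]. If $v$ is free of traps with probability $\rho_v$, then $\varphi_v(\ell)=-\ln\rho_v$ for $\ell\ge1$.

Fix a target set $A$. Let $q_j(u)$ be the total weight of walks from $u$ that have at most $j$ steps and end on first reaching $A$. For $u\in A$ it equals 1. We want $Z=q_T(o)$, the probability that a walker from $o$ arrives alive within $T$ steps.

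Here the weights can mislead completely. Suppose the first step leads with equal probabilities into a safe dead end or onto a one-way path of length $\ell$ to the target, with $\rho_v=1/2$ along the path. All partial partition sums are at least $1/2$, while $Z=2^{-\ell-1}$. Consider any unbiased rule that keeps weights comparable to the partial partition sums. By Markov's inequality it reaches the target with probability $O(2^{-\ell})$ per tour.

**Theorem 2.** *For every such chain and all $\varphi_v$, the algorithm estimates $q_T(o)$ to relative error $\varepsilon$, with probability at least $7/8$, using on average $O(\Delta n^2T^3/\varepsilon^2)$ offspring.*

*Proof.* Each stage adds a step. Walks that have reached $A$ are carried along unchanged by one dummy rule, and illegal choices get weight zero. Let $R(x)$ be the set of sites of $x$, including its start. We use the $n$ features
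$$\phi_u(x)=W(x)\,\mathbf 1[u\in R(x)].$$

Suppose $x$ has $k$ steps and has not reached $A$. Write a successful completion as $xyz$, where $z$ begins at the last visit to $R(x)$. All later sites of $z$ lie outside $R(x)$, so
$$\Phi(xyz)\ge\Phi(x)+\Phi(z). \tag{10}$$
The middle part $y$ has at most $T$ possible lengths, and for each length its total probability is at most 1. Hence
$$V_k(x)\le T\sum_u q_{T-k}(u)\,\phi_u(x).$$
This also holds if $x$ has reached $A$, since then $V_k(x)=W(x)$.

Let $p_k(u)$ be the weight of walks from $o$, of at most $k$ steps, that end at their first visit to $u$ and do not meet $A$ earlier. Cutting $x$ at that visit and summing over its later steps gives $\sum_x\phi_u(x)\le p_k(u)$, because $\Phi$ is monotone.

Now join a walk $x'$ counted by $p_k(u)$ to a walk $z$ counted by $q_{T-k}(u)$. This map is injective, as the junction is the first visit to $u$. Subadditivity gives
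$$W(x'z)\ge W(x')W(z). \tag{11}$$
Thus $p_k(u)q_{T-k}(u)\le Z$, and D($nT^2$) holds. The cost follows from (3). ∎

The coefficients $q_{T-k}(u)$ are crossing probabilities of the very kind we want to compute. This is why it matters that the algorithm does not need them.

### 3.2 The Stretching Transition

Take the simple random walk on $\mathbb Z^d$ with $\rho_v=\rho\in(0,1)$, where $d$ and $\rho$ are fixed. Let $Q_L$ be the weight of all walks from the origin that end when their first coordinate first equals $L$. By (11), $Q_{a+b}\ge Q_aQ_b$, so
$$\alpha=-\lim_{L\to\infty}L^{-1}\ln Q_L$$
exists. It is the bias along the first axis at which the globule stretches [15]. This transition was simulated in [14] and proved to be first order for $d\ge2$ in [16].

**Corollary.** *The number $\alpha$ can be computed to within $\varepsilon$ in randomized time polynomial in $1/\varepsilon$.*

*Proof.* Cut a walk counted by $Q_{a+b}$ at its first and last visits to level $a$. As in (10), the energy of the whole is at least the sum of the energies of the outer parts. The probabilities of all middle parts sum to the mean number of visits to level $a$ before reaching level $a+b$. This is $2db$, since each visit is the last with probability $1/(2db)$.

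Hence $Q_{a+b}\le2db\,Q_aQ_b$. Iterating this and the opposite bound gives
$$0\le-\frac{\ln Q_L}{L}-\alpha\le\frac{\ln(2dL)}L .$$
It therefore suffices to find $Q_L$ within a constant factor for $L$ of order $\varepsilon^{-1}\ln(2/\varepsilon)$.

The straight walk gives $Q_L\ge(\rho/2d)^L$. The Donsker–Varadhan theorem [17] states that $\ln\mathbb E\rho^{|R|}\sim-cT^{d/(d+2)}$ for a $T$-step walk, with $c>0$. So walks longer than $T=CL^{(d+2)/d}$ carry at most half of $Q_L$, for a suitable constant $C$. Apply Theorem 2 in a box of radius $T$. ∎

### 3.3 Stretched Chains of Fixed Length

For a bias $h$, let $Z_n=\sum_x W(x)e^{h\cdot x_n}$, summed over $n$-step walks from the origin of $\mathbb Z^d$. Here one feature suffices. It replaces the present extension by the record extension:
$$\phi(x)=W(x)\max_{i\le k}e^{h\cdot x_i}.$$

Cutting at the last visit to $R(x)$ gives $V_k(x)\le\phi(x)\sum_{j\le n-k}Z_j$. Bounding the maximum by a sum gives $\sum_x\phi(x)\le\sum_{i\le k}Z_i$. By (11), $Z_iZ_jZ_{n-i-j}\le Z_n$. Hence D($K$) holds with
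$$K=n^3\big/\min_{m\le n}Z_m .$$

In the stretched phase $Z_m$ grows exponentially, so the denominator is bounded away from zero. For each fixed bias in this phase the cost is $O(n^4/\varepsilon^2)$ offspring.

In the collapsed phase this bound is not polynomial. For unbiased Brownian motion among traps, an importance sampler of subexponential cost was recently given in [18].

## 4. Lattice Animals Near a Surface

Animals at an adsorbing wall were simulated in [1,19], without a bound on the cost. We need translation invariance in one direction only.

Let $H$ be any finite graph, and let $\Delta$ be the maximum degree of the Cartesian product $H\times\mathbb Z$. Every site in the column $\{h\}\times\mathbb Z$ has an activity $b(h)\in[1,B]$. The weight $b(A)$ of a set is the product of the activities of its sites. Let $Z_n(h)$ be the total weight of connected $n$-site sets containing $(h,0)$.

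For a wall in $\mathbb Z^d$, take for $H$ the part of a $(d-1)$-dimensional half-lattice within distance $n$ of the root, with activity $B$ on the wall. Slabs, wedges and columnar disorder are covered as well.

**Theorem 3.** *For every $H$, $b$ and $h_0$, the sum $Z_n(h_0)$ can be estimated to relative error $\varepsilon$ in randomized time polynomial in $n$, $|H|$, $B$ and $1/\varepsilon$.*

*Proof.* **Stages.** Order the neighbours of each site in a way invariant under translations along $\mathbb Z$. For a rooted animal $(A,o)$ with at least two sites, let $o'$ be the first neighbour of $o$ in $A$. Let $A_2$ be the component of $A\setminus\{o\}$ containing $o'$, and let $A_1=A\setminus A_2$. Both $(A_1,o)$ and $(A_2,o')$ are rooted animals. Repeating the split gives the *canonical tree* of $(A,o)$, whose leaves are its sites.

A stage $(a,m,h)$ holds pieces rooted in column $h$, up to translation, that occupy leaves $a+1,\dots,a+m$. Stages are ordered by $m$. The only stage with $m=n$ is $(0,n,h_0)$.

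For $m=1$ there is one rule, with no parents. For $m\ge2$, a rule chooses $1\le m_1<m$ and a neighbour $o'$ of the root, say in column $h'$. It joins a piece from $(a,m_1,h)$ to a piece from $(a+m_1,m-m_1,h')$ placed at $o'$. Different nodes of a tree have different leaf intervals, so no stage occurs twice.

The single feature $\phi(x)$ equals $b(x)$ if $x$ is the canonical tree of an animal, and zero otherwise. This can be tested in polynomial time. We define $w$ in the same way, so $Z=Z_n(h_0)$.

**Removing a piece.** Let $x$, with root $u$, be the piece of stage $k=(a,m,h)$ in a canonical complete tree $X$. Let $D$ consist of $u$ and all sites outside $x$. We claim that replacing $x$ by the leaf $u$ gives the canonical tree of $D$.

Consider the splits above $x$, from the bottom up. The sites $o,o'$ of such a split are not deleted, because a root belongs to a smaller piece only as that piece's root. The remainders of $A_1$ and $A_2$ are connected by induction, and the edge $oo'$ joins them. The site $o'$ is still the first neighbour of $o$, and no edge joins $A_2$ to $A_1\setminus\{o\}$. So each split remains canonical, which proves the claim.

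Consequently $D$ and $k$ determine all of $X$ outside $x$, and in particular $f$. Let $\mathcal D(k,f)$ be the family of sets $D$ that arise in this way with surroundings $f$. For fixed $k$ these families are disjoint. Since $b\ge1$,
$$V_k(x,f)\le\phi(x)\sum_{D\in\mathcal D(k,f)}b(D).$$

The sum in (1) is thus at most $\sum b(D)b(x)$, taken over triples $(D,u,x)$ such that:

- $D$ is an animal containing $(h_0,0)$, and $u\in D$;
- $x$ is an animal rooted in the column of $u$, up to translation;
- $|D|+|x|=n+1$.

Each triple is counted at most once, since it determines its stage.

**Gluing.** We use a variant of the classical concatenation argument [20]. Slide $x$ down the $\mathbb Z$ direction from far away. As $x$ and $D$ share a column, they would eventually overlap. Their distance changes by at most one per step. Stop when it first equals one, and choose a site $y$ of $x$ adjacent to $D$. Move $x$ back one step and occupy $y$.

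The result $A'$ is an animal with $n+2$ sites, and $b(A')\ge b(D)b(x)$. Removing $y$ leaves exactly two components, namely $D$ and the translate of $x$. The triple is therefore recovered from $A'$ by marking $y$, $u$ and the root of $x$. The sum in (1) is at most $(n+2)^3Z_{n+2}(h_0)$.

Finally, deleting a non-root leaf of a spanning tree shows that $Z_{m+1}(h_0)\le m\Delta B\,Z_m(h_0)$. Hence D($K$) holds with
$$K=(n+2)^5\Delta^2B^2 .$$
There are at most $n^2|H|$ stages with at most $n\Delta$ rules each, so (3) gives a polynomial cost. ∎

The bound holds in the desorbed phase, in the adsorbed phase and at the transition.

## 5. Annihilating Epidemics

Consider $n$ sites and $T$ generations, with a given initial set $\eta_0$. A particle at site $i$ in generation $t$ sends offspring to a random set $S_{t,i}$. These sets are independent, and their laws are listed in the input. Each is empty with probability at least $\delta$, where $0<\delta\le1/2$.

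Offspring annihilate in pairs. Thus $\eta_{t+1}$ consists of the sites lying in an odd number of the sets $S_{t,i}$ with $i\in\eta_t$. If infections along independent bonds merge instead, one has directed percolation, which is covered by [12]. With annihilation, survival is no longer a monotone event.

**Theorem 4.** *The survival probability $Z=\Pr(\eta_T\ne\emptyset)$ can be estimated to relative error $\varepsilon$ in randomized time polynomial in the input size, $T$, $1/\delta$ and $1/\varepsilon$.*

*Proof.* Reveal the sets one at a time, generation by generation, in $nT$ stages. Call a space-time site $z$ *pending* if it holds an unprocessed particle of the present generation, or if it belongs to the next generation and has so far been hit an odd number of times. With $P(x)$ the probability of the choices made, use the features $\phi_z(x)=P(x)\mathbf 1[z\text{ pending}]$. There are at most $2n$ per stage.

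Let $D_z$ be the final set produced by a single particle at $z$, and let $v(z)=\Pr(D_z\ne\emptyset)$. For pending $z$, the set $D_z$ depends only on unrevealed choices. The dynamics is linear modulo 2, so $\eta_T$ is the sum modulo 2 of the pending $D_z$. Hence
$$V_k(x)\le\sum_z v(z)\phi_z(x).$$

A pending site ends up occupied in its generation with conditional probability at least $\delta$. Indeed, the remaining particles hit it independently with probabilities $p_j\le1-\delta$. The number of hits is even with probability $\frac12[1+\prod_j(1-2p_j)]$. If the product is negative, one factor has modulus at most $1-2\delta$, so this probability is at least $\delta$.

Next condition on a whole generation $t<T$ in which $z$ is occupied. Write $\eta_T=Y+D_z$ modulo 2, where $Y$ comes from the other particles. The set $Y$ is independent of $S_z$, and $\eta_T=Y$ when $S_z$ is empty. Under this conditioning,
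$$v(z)\le\Pr(Y\ne\emptyset)+\Pr(\eta_T\ne\emptyset)\le\frac2\delta\Pr(\eta_T\ne\emptyset).$$
For $t=T$ the resulting bound on $v(z)$ is trivial.

Together these estimates give $v(z)\sum_x\phi_z(x)\le2Z/\delta^2$. Thus D($4n^2T/\delta^2$) holds. ∎

## 6. Sequence Alignment

To judge an alignment one needs $Z=\Pr(S\ge t)$, where $S$ is the best score of two random sequences of length $n$. This application was proposed in [1]. Such tails have also been sampled by Markov chains [21], without a cost bound.

Let the letters be independent, from a fixed alphabet, each with probability at least $p$. We allow any acyclic scoring graph with nodes $(i,j,\sigma)$, where $\sigma$ ranges over a fixed finite set. An edge increases each of $i,j$ by zero or one, and its score depends on the letters it passes. Then $S$ is the best path score from a source with $i=j=0$ to a sink with $i=j=n$. We delete nodes that lie on no such path.

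Local alignment with affine gap costs has this form, with zero-score edges for the unaligned ends. For integer scores of polynomial size, an approximation scheme can be derived from [11] by writing one sequence backwards. We impose no bound on the scores.

**Theorem 5.** *For arbitrary scores and every $t$, the algorithm estimates $Z$ to relative error $\varepsilon$, with probability at least $7/8$, using on average $O(n^5\ln(2/p)/\varepsilon^2)$ offspring.*

*Proof.* The stages are the nodes, in topological order. A rule chooses an incoming edge and the letters it passes. A configuration $x$ at node $v$ thus consists of two prefixes, of probability $P(x)$, and a path to $v$.

Call $x$ *proper* if its path is the one found by tracing back from $v$, always along the first optimal incoming edge. One dynamic program tests this. Each pair of prefixes has exactly one proper configuration at $v$, and initial parts of proper configurations are proper. Put $w(X)=P(X)\mathbf 1[X\text{ proper},\,S\ge t]$.

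Let $S_v$ and $S^v$ be the best scores before and after $v$. They are independent, and $S\ge S_v+S^v$. A pair of suffixes gives at most one proper completion of $x$, with score at most $S_v(x)+S^v$. Hence
$$V_v(x)\le P(x)\,\mathbf 1[x\text{ proper}]\;\Pr\big(S^v\ge t-S_v(x)\big).$$
The right side is a mixture of the features
$$\phi_y(x)=P(x)\,\mathbf 1[x\text{ proper},\,S_v(x)\ge y].$$
Its sum over $x$ is $\Pr(S_v+S^v\ge t)\le Z$. So D($K$) holds with $K=N=O(n^2)$.

There may be exponentially many distinct features, but they are nested. Sort the proper offspring by decreasing score, and let $s(x)$ be $\tilde m(x)P(x)$ divided by its running sum. Give the other offspring score zero. This satisfies (2). As in (9),
$$\mathbb E\sum_x s(x)\le1+\ln(1+p^{-2n}).$$
The first bound in (3) gives the stated cost. ∎

## 7. Error Estimates and Sampling

In [1] the reliability of a run is judged from histograms of tour weights. In Theorems 2–5, $K$ is known beforehand, so (4) gives a rigorous error bar.

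For the running times we take all input weights and scores to be rational. With our choice of $M$, a run fails with probability at most $1/8$. Abort it if the number of offspring exceeds 16 times the bound on its mean. Also abort it if a multiplicity exceeds 16 times an upper bound on the number of possible configurations, which is at most exponential in a polynomial. By Markov's inequality and (5), each of these events has probability at most $1/16$.

A run then takes polynomially many bit operations on average and succeeds with probability at least $3/4$. The median of $O(\ln(1/\eta))$ runs fails with probability at most $\eta$.

The same run also samples. Choose a complete offspring with probability proportional to $\tilde m(X)w(X)$, and report failure if $\hat Z=0$. For a set $E$ of complete configurations, the martingale argument applied to $w\mathbf 1_E$ shows that the restricted estimate $\hat Z_E$ has mean $Z_E$. If $\hat Z>0$, then
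$$\frac{\hat Z_E}{\hat Z}-\frac{\hat Z_E}Z\le\Big(1-\frac{\hat Z}Z\Big)^+,$$
and on failure the right side equals 1. By (4), the total variation distance from the distribution $w/Z$ is therefore at most
$$\mathbb E\Big(1-\frac{\hat Z}Z\Big)^+\le\int_0^1\min\Big\{1,\frac{2K}{Mu^2}\Big\}\,du\le2\sqrt{2K/M}.$$

## 8. Conclusion

A population method need not know which configurations will win. It is enough to preserve every feature on which winning might depend. The cost is then controlled by the single inequality (1), which in each application followed from cutting a configuration and rejoining the parts.

Several problems of [1] remain outside our results. For self-avoiding walks, with $c_n$ the number of $n$-step walks, the indicator of self-avoidance gives $K=\sum_k c_kc_{n-k}/c_n$. A polynomial bound on this is the conjecture used by Randall and Sinclair [22], and we do not prove it. Nor do we obtain polynomial bounds for Θ-polymers, collapsed phases or several distinct spanning clusters. Finally, our polynomials are large, especially for animals, and their practical sharpness has not been tested.

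## References

[1] P. Grassberger, Comput. Phys. Commun. 147 (2002) 64; arXiv:cond-mat/0201313.

[2] D. Aldous and U. Vazirani, Proc. 35th IEEE FOCS (1994) 492.

[3] F. Cérou, P. Del Moral and A. Guyader, Ann. Inst. H. Poincaré Probab. Stat. 47 (2011) 629.

[4] A. Sinclair and M. Jerrum, Inform. and Comput. 82 (1989) 93.

[5] T. Prellberg and J. Krawczyk, Phys. Rev. Lett. 92 (2004) 120602.

[6] M. Langberg and L. J. Schulman, Proc. 21st ACM–SIAM SODA (2010) 598.

[7] M. B. Cohen, C. Musco and J. Pachocki, *Online row sampling*, Proc. APPROX/RANDOM (2016).

[8] Z. Alexandrowicz, J. Chem. Phys. 51 (1969) 561.

[9] F. Lindsten et al., J. Comput. Graph. Statist. 26 (2017) 445; J. Kuntz, F. R. Crucinio and A. M. Johansen, arXiv:2110.15782.

[10] M. Arenas, L. A. Croquevielle, R. Jayaram and C. Riveros, J. ACM 68 (2021), article 48.

[11] K. S. Meel and A. de Colnet, *#CFG and #DNNF admit FPRAS*, arXiv:2406.18224.

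[12] W. Feng and H. Guo, *An FPRAS for two terminal reliability in directed acyclic graphs*, Proc. ICALP (2024).

[13] W. Feng, Y. Fu and H. Guo, *Approximating two-terminal network reliability*, arXiv:2608.02523.

[14] V. Mehra and P. Grassberger, Physica D 168–169 (2002) 244.

[15] M. Flury, Stochastic Process. Appl. 117 (2007) 596.

[16] D. Ioffe and Y. Velenik, Commun. Math. Phys. 313 (2012) 209.

[17] M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. 32 (1979) 721.

[18] J. Blanchet, P. Dupuis and H. Liu, arXiv:2610.41234.

[19] H.-P. Hsu, W. Nadler and P. Grassberger, J. Phys. A 38 (2005) 775; arXiv:cond-mat/0408061.

[20] D. A. Klarner, Canad. J. Math. 19 (1967) 851.

[21] A. K. Hartmann, Phys. Rev. E 65 (2002) 056102.

[22] D. Randall and A. Sinclair, J. Math. Phys. 41 (2000) 1570.
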